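# Locally private hypothesis selection without interaction: almost linear samples and a threshold at seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given $k$ distributions, and each of $n$ users holds a sample from an arbitrary unknown $p$. Hypothesis selection asks for one of the $k$ distributions whose distance to $p$ is within a factor $C$ of the best. Under non-interactive local differential privacy, the best known protocol used $\tilde O(k^{3/2})$ users with $C=13$, and the best known lower bound was $\Omega(k\log k)$.

We show that $\tilde O(k^{1+1/t})$ users suffice for $C=4t-1$, so a constant factor is achievable with any exponent above 1. We show that every $C<7$ requires $\Omega(k^2)$ users, so 7 is exactly the best factor achievable at subquadratic cost. Finally, we determine how much adaptivity is needed to get a constant factor from $\tilde O(k)$ statistical queries: two rounds suffice and one does not.

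## 1. Introduction

Ghazi, Nasser, Calmon and Issa [1] found the optimal non-interactive locally private mechanism for testing two known distributions. They left open the cases of many hypotheses, composite hypotheses, and hypotheses that are only approximately correct. *Hypothesis selection* is the standard problem combining these three difficulties. We study its sample complexity.

### The problem

Let $q_1,\dots,q_k$ be known distributions on a space $\mathcal X$, with $k\ge2$. Write $\|\cdot\|$ for the $L_1$ norm of a signed measure, and $\langle T,p\rangle=\int T\,dp$. For an unknown distribution $p$, put $\mathrm{OPT}=\min_i\|q_i-p\|$. A **$(C,\alpha)$-selector** outputs, for every $p$ and with probability at least $2/3$, an index $i$ with
$$\|q_i-p\|\le C\cdot \mathrm{OPT}+\alpha .$$

In a **non-interactive $\varepsilon$-LDP protocol**, $n$ users hold independent samples from $p$. Each sends one message through a channel $Q$ satisfying $Q(S\mid x)\le e^\varepsilon Q(S\mid x')$ for all $S,x,x'$. The channels may depend on the hypotheses and on public randomness, but not on other messages. In a two-round protocol, the channels of a second group of users may depend on the messages of the first group.

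A **statistical query** with tolerance $\tau$ is a function $T:\mathcal X\to[-1,1]$. It is answered by any number within $\tau$ of $\langle T,p\rangle$. For $\varepsilon,\tau\le1$, a batch of $m$ queries can be answered in one private round, with failure probability $\beta$, using
$$O\big(m\log(m/\beta)/(\tau\varepsilon)^2\big)\tag{1}$$
users. To do so, assign a group of users to each query. Each user rounds $T(x)$ to $\pm1$ without bias and applies randomized response. Hoeffding's inequality gives (1).

### Previous results

We suppress the factor $1/(\alpha\varepsilon)^2$ in the private bounds below.

- Without privacy, factor 3 is achievable and is optimal [7, 8].
- Gopi, Kamath, Kulkarni, Nikolov, Wu and Zhang [3] introduced the private problem. Comparing all pairs takes $\tilde O(k^2)$ users in one round, and they achieved $\tilde O(k)$ in $O(\log\log k)$ rounds. Using [9], they proved a one-round lower bound of $\Omega(k\log k)$.
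- Pour, Ashtiani and Asoodeh [4] achieved $O(k)$ users in $O(\log\log k)$ rounds.
- Kamath, Pour, Regehr and Woodruff [5] achieved $\tilde O(k^{3/2})$ in one round with factor 13, and $\tilde O(k^{9/8})$ in two rounds with factor 39. They asked whether $\tilde O(k)$ is possible in one round, and in particular whether $\tilde O(k)$ queries can separate all pairs of hypotheses up to a constant factor.

The recent paper [6] still lists $k^{3/2}$ as the best one-round bound.

### New results

In the upper bounds we assume $\alpha,\varepsilon\le1$.

**Theorem 1 (almost linear, one round).** For every integer $t\ge1$ there is a $(4t-1,\alpha)$-selector that makes at most $k^{1+1/t}+k$ non-adaptive queries of tolerance $\alpha/(4t-2)$. Hence there is a non-interactive $\varepsilon$-LDP selector with failure probability $\beta$ and
$$n=O\!\left(\frac{t^2\,k^{1+1/t}\log(k/\beta)}{\alpha^2\varepsilon^2}\right).$$

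Taking $t=2$ gives factor 7 with $\tilde O(k^{3/2})$ users, and $t=3$ gives factor 11 with $\tilde O(k^{4/3})$. Taking $t\approx\log k/\log\log k$ gives factor $O(\log k/\log\log k)$ with $\tilde O(k)$ users.

**Theorem 2 (seven is the threshold).** Let $1\le C<7$, $0<\alpha\le(7-C)^3/2^{13}$ and $\varepsilon>0$. There are $k$ distributions on a finite set for which every non-interactive $\varepsilon$-LDP $(C,\alpha)$-selector needs
$$n=\Omega\!\left(\frac{(7-C)^4\,k^2}{\alpha^2\,(e^\varepsilon-1)(1-e^{-\varepsilon})}\right).$$

So for fixed $3\le C<7$, small $\alpha$ and $\varepsilon\le1$, the sample complexity is $\tilde\Theta(k^2/(\alpha\varepsilon)^2)$. At $C=7$ the exponent drops to at most $3/2$.

**Theorem 3 (two rounds suffice).** There is a $(33,\alpha)$-selector that makes $O(k\log k)$ queries of tolerance $\alpha/32$ in two rounds. Hence $O(k\log k\,\log(k/\beta)/(\alpha\varepsilon)^2)$ users suffice in two private rounds.

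**Theorem 4 (one round of queries does not).**

(a) For every $\phi\in(0,1]$ there is $c_\phi>0$ such that, for all large $k$, there are $k$ distributions with the following property. If a query family $\mathcal T$ satisfies
$$\max_{T\in\mathcal T}|\langle T,q_i-q_j\rangle|\ge\phi\|q_i-q_j\|\quad\text{for all }i,j,$$
then $|\mathcal T|\ge k\exp((\log k)^{c_\phi})$.

(b) There is an absolute $c>0$ such that the following holds for all large $k$, with $r=\lfloor\exp(c\sqrt{\log\log k})\rfloor$. There are $k$ Gaussians with identity covariance for which every randomized non-adaptive $(r,r^{-7})$-selector with tolerance $2^{-r}$ needs more than $2^rk$ queries.

Part (a) answers the query question of [5] negatively, for every constant $\phi$. In part (b), $2^r$ exceeds every fixed power of $\log k$ and of $r$. Thus no non-adaptive statistical query algorithm achieves a constant factor with $k\cdot\mathrm{poly}(\log k,1/\alpha)$ queries of tolerance $1/\mathrm{poly}(\log k,1/\alpha)$.

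**What remains open.** Theorem 2 covers all non-interactive private protocols, but Theorem 4 covers only query algorithms. I do not settle whether an arbitrary non-interactive protocol can achieve a fixed $C\ge7$ with $k\,\mathrm{polylog}\,k$ users.

## 2. Almost linear selection: proof of Theorem 1

For a pair $e=\{i,j\}$ with $i<j$, put $a_e=q_i-q_j$, and call $\|a_e\|$ the *length* of $e$. Let $S_e$ be the Scheffé function, equal to $1$ where the density of $a_e$ is nonnegative and $-1$ elsewhere. Then $\langle S_e,a_e\rangle=\|a_e\|$.

Randomized response applied to $S_e$ is the optimal private mechanism for total variation between $q_i$ and $q_j$ [1, 2]. Our protocols use only these mechanisms, so the task is to choose the pairs.

Following [5], say that $f$ **$\ell$-dominates** $e$ if $|\langle S_f,a_e\rangle|\ge\|a_e\|/\ell$. For $\ell\ge 1$, every pair $\ell$-dominates itself.

**Lemma 5.** Suppose the endpoints of $f$ are joined by a walk of at most $\ell$ pairs, none longer than $f$. Then $f$ $\ell$-dominates a pair of the walk.

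*Proof.* The difference $a_f$ is a signed sum of the $a_e$ along the walk. Apply $S_f$ to this identity. Some term satisfies $|\langle S_f,a_e\rangle|\ge\|a_f\|/\ell\ge\|a_e\|/\ell$. ∎

Suppose we query $S_f$ for each $f$ in a set $\mathcal D$, with tolerance $\tau$, and receive answers $y_f$. Define scores
$$W_i=\max_{f\in\mathcal D}|\langle S_f,q_i\rangle-y_f|,$$
where an empty maximum is 0. Let $i^*$ attain $\mathrm{OPT}$. The next lemma is the minimum-distance argument of [5, 7].

**Lemma 6.** If $W_j\le W_{i^*}$ and some $f\in\mathcal D$ $\ell$-dominates $\{j,i^*\}$, then
$$\|q_j-p\|\le(2\ell+1)\mathrm{OPT}+2\ell\tau .$$

*Proof.* We have $W_{i^*}\le\mathrm{OPT}+\tau$. Therefore
$$\|q_j-q_{i^*}\|\le\ell\,|\langle S_f,q_j-q_{i^*}\rangle|\le\ell(W_j+W_{i^*})\le2\ell(\mathrm{OPT}+\tau).$$
The triangle inequality finishes the proof. ∎

**The algorithm.** Put $\ell=2t-1$. Scan the pairs from longest to shortest, breaking ties arbitrarily. Add a pair to $\mathcal D$ unless a pair already in $\mathcal D$ $\ell$-dominates it. Query $\mathcal D$ and output an index of least score. (This resembles the greedy spanner [10], which scans in the opposite order.)

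Every pair is $\ell$-dominated by a member of $\mathcal D$. By Lemma 6, the error is at most $(4t-1)\mathrm{OPT}+(4t-2)\tau$.

Viewed as a graph on $[k]$, $\mathcal D$ has no cycle with at most $2t$ edges. Indeed, the first pair of such a cycle to be scanned is a longest one. By Lemma 5 it $\ell$-dominates another pair of the cycle, which would then not have been added.

It follows that $|\mathcal D|\le k^{1+1/t}+k$. Otherwise $\mathcal D$ would have a subgraph of minimum degree greater than $k^{1/t}+1$. Since there are no short cycles, a breadth-first search of depth $t$ in that subgraph would find more than $k$ vertices.

Together with (1), this proves Theorem 1. ∎

## 3. The quadratic lower bound: proof of Theorem 2

We build two families of hypotheses. For each pair with one member in each family, we move both members by about one sixth of their distance. The resulting $\Omega(k^2)$ differences are mutually orthogonal.

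**Construction.** Put
$$m=\lfloor k/2\rfloor,\qquad\delta=(7-C)/32,\qquad\lambda=\alpha/(4\delta)\le\delta^2 .$$
Let $\mu$ be the law of independent variables $\sigma,A_1,\dots,A_m,B_1,\dots,B_m$. Here $\sigma$ is a uniform sign and the others are Bernoulli$(\delta)$.

For a function $g$ of $(A,B)$ with $|g|\le\delta^{-2}$, let $\mu[g]=(1+\lambda\sigma g)\mu$. This is a probability distribution, and $\|\mu[g]-\mu[g']\|=\lambda\,\mathbb E|g-g'|$. Define
$$X_i=\frac{A_i}{\delta},\qquad Y_j=1-\frac{B_j}{\delta},\qquad Z_{ij}=\frac{A_iB_j}{2\delta^2}.$$
The *left* hypotheses are the $\mu[X_i]$, and the *right* hypotheses are the $\mu[Y_j]$. If $k$ is odd, repeat one of them. The data distributions are
$$p_{ij}=\mu[X_i-Z_{ij}],\qquad p'_{ij}=\mu[Y_j+Z_{ij}].$$
Each has $\mathrm{OPT}\le\lambda\,\mathbb EZ_{ij}=\lambda/2$.

**A selector must distinguish $p_{ij}$ from $p'_{ij}$.** For any $i',j'$, let
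$$U=X_{i'}-Y_{j'}=(A_{i'}+B_{j'})/\delta-1 .$$
Then $|U|\le2/\delta$ and $\mathbb EU=1$. Also, $U=-1$ with probability $(1-\delta)^2$, and $U>0$ otherwise. Thus $\mathbb E|U|=1+2(1-\delta)^2\ge3-4\delta$.

Since $Z_{ij}$ is supported on an event of probability $\delta^2$,
$$\mathbb E|U-Z_{ij}|\ \ge\ \mathbb E|U|+\mathbb EZ_{ij}-2\delta^2\cdot\frac2\delta\ \ge\ \frac72-8\delta .$$
So $p_{ij}$ is at distance at least $\lambda(7/2-8\delta)$ from every right hypothesis. The same holds for $p'_{ij}$ and every left hypothesis. On the other hand,
$$C\cdot\mathrm{OPT}+\alpha\le\lambda(7/2-12\delta).$$

The selector must therefore answer "left" under $p_{ij}$ and "right" under $p'_{ij}$, each with probability at least $2/3$. By Pinsker's inequality, the two transcript distributions have KL divergence at least $2/9$. This holds for all $m^2$ pairs $(i,j)$.

**One user contributes little in total.** This step is the usual orthogonality bound for private channels; compare [9, 19]. Our construction satisfies the identity
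$$X_i-Y_j-2Z_{ij}=-\Big(\frac{A_i}\delta-1\Big)\Big(\frac{B_j}\delta-1\Big).$$
Hence the densities of the $p_{ij}-p'_{ij}$ with respect to $\mu$ are pairwise orthogonal in $L_2(\mu)$. Each has squared norm at most $\lambda^2/\delta^2$.

Fix an $\varepsilon$-LDP channel, with densities $Q(y\mid x)$ with respect to a dominating measure. Put
$$w(y)=\min_xQ(y\mid x),\qquad g_y(x)=Q(y\mid x)-w(y).$$
Then $0\le g_y\le(e^\varepsilon-1)w(y)$ almost everywhere, and $\int w\ge e^{-\varepsilon}$. Bounding KL by $\chi^2$ and applying Bessel's inequality gives
$$\begin{aligned}
\sum_{i,j}\mathrm{KL}(Qp_{ij}\,\|\,Qp'_{ij})
&\le\int\frac{\sum_{i,j}\langle g_y,p_{ij}-p'_{ij}\rangle^2}{w(y)}\,dy
\le\frac{\lambda^2}{\delta^2}\int\frac{\mathbb E_\mu g_y^2}{w(y)}\,dy\\
&\le\frac{\lambda^2}{\delta^2}(e^\varepsilon-1)\int\mathbb E_\mu g_y\,dy
\le\frac{\lambda^2}{\delta^2}(e^\varepsilon-1)(1-e^{-\varepsilon}).
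\end{aligned}$$
Given the public randomness, the messages are independent, so KL divergence adds over users. Therefore
$$\frac29m^2\le n\cdot\frac{\alpha^2}{16\delta^4}(e^\varepsilon-1)(1-e^{-\varepsilon}).$$
This proves Theorem 2. ∎

## 4. Two rounds: proof of Theorem 3

The first round reduces the candidates to a list of about $\sqrt k$. We need a counting lemma, in the spirit of bounds for edge-fault-tolerant spanners [11].

**Lemma 7.** Every set $F$ of $m>4k^{3/2}$ pairs contains a pair that 5-dominates at least $m/(56k)$ members of $F$.

*Proof.* Put $D=\lceil m/(4k)\rceil$. Then $kD\le m/2$ and $2k^2/D<m/2$.

Insert the pairs of $F$ into an empty graph, from shortest to longest. Once a vertex $u$ reaches degree $D$, let $N(u)$ be its first $D$ neighbours. Call a pair *late* if both its endpoints already have degree at least $D$ when it arrives. At most $kD$ pairs are not late.

Keep a list for each $(c,c')\in[k]^2$, and call it *full* once it has at least $D$ entries. When a late pair $\{u,u'\}$ with $u<u'$ arrives, append $(u,u')$ to the $D^2$ lists indexed by $N(u)\times N(u')$.

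At most $k^2D$ entries are ever appended to lists that are not yet full. So at most $2k^2/D$ late pairs find half or more of their lists not full. Since $m>kD+2k^2/D$, some late pair $f=\{u,u'\}$ finds more than $D^2/2$ of its lists full.

For each of these full lists $(c,c')$, and each of its first $D$ entries $(v,v')$, form the walk
$$u,\ c,\ v,\ v',\ c',\ u'.$$
This gives more than $D^3/2$ walks, all made of pairs inserted before $f$. By Lemma 5, each contains a pair that $f$ 5-dominates.

A fixed pair occurs in the five positions of at most $D^2,2D^2,D^2,2D^2,D^2$ walks, respectively. Thus $f$ 5-dominates at least $(D^3/2)/(7D^2)=D/14$ members of $F$. ∎

**Choosing the queries.** Start with $F$ equal to the set of all pairs. While some pair 5-dominates at least $\sqrt k$ members of $F$, choose a pair that 5-dominates the most. Add it to $\mathcal D$ and delete those members from $F$.

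Each step deletes at least a $1/(56k)$ fraction of $F$. If $|F|>4k^{3/2}$, this follows from Lemma 7. Otherwise it follows from $\sqrt k\ge|F|/(4k)$. Hence $|\mathcal D|=O(k\log k)$.

Consider a clique of size $s\ge2$ in the final $F$. Its longest pair 5-dominates itself. By Lemma 5, it also 5-dominates another pair in each of the $s-2$ triangles of the clique that contain it. The stopping rule therefore gives $s<\sqrt k+1$.

**Round one.** Query $\mathcal D$. Scan the hypotheses in order of increasing score, and add $i$ to a set $L$ if $\{i,j\}\in F$ for every $j$ already in $L$. Then $L$ is a clique of $F$, so $|L|<\sqrt k+1$.

If $i^*\notin L$, then some $j\in L$ has $W_j\le W_{i^*}$ and $\{j,i^*\}\notin F$, so Lemma 6 applies to $j$. In either case, $L$ contains a hypothesis within $11\,\mathrm{OPT}+10\tau$ of $p$.

**Round two.** Query all pairs within $L$; there are at most $k$. Output the member of $L$ with least score for these queries. By Lemma 6, applied to $L$ with $\ell=1$, the error is at most
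$$3(11\,\mathrm{OPT}+10\tau)+2\tau=33\,\mathrm{OPT}+32\tau .$$
Together with (1), this proves Theorem 3. ∎

## 5. Many nearly orthogonal differences

Theorem 4 rests on the following geometric fact.

**Proposition 8.** There are absolute constants $K,\theta_0>0$ with the following property. Let $\theta\le\theta_0$ and $d\ge2$ be integer powers of two, and suppose
$$\log_2k\ge(\theta^{-1}\log_2d)^{K\log_2(1/\theta)} .$$
Then there are Euclidean vectors $\psi_1,\dots,\psi_k$ of norm at most $\sqrt{2/\theta}$, and a set of at least $kd/4$ pairs $e=(u,u')$, such that:

- each $v_e=\psi_{u'}-\psi_u$ is a unit vector;
- $|v_e\cdot v_f|\le\theta$ whenever $e\ne f$.

The construction starts from the mod-2 homology cover of a graph of high girth, as in [14]. That cover is exponentially large. We shrink it with a Reed–Muller code, as in the short code [15] and the correspondence between testable codes and $\ell_1$ embeddings [16]. The new point is that the shrinking keeps distinct sheets of the cover far apart when the base graph is defined by quadratic equations.

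We use two published theorems.

**Fact A** (Lazebnik and Ustimenko [12]). For every prime power $d$ and odd $m\ge3$, there is a $d$-regular bipartite graph of girth at least $m+5$ whose sides are copies of $\mathbb F_d^m$. Adjacency of $x$ and $x'$ is defined by $m-1$ equations of the form $x'_i-x_i=x'_ax_b$.

**Fact B** (Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman [13, Theorem 1]). There is an absolute $\epsilon_1\in(0,1/2]$ with the following property. Let $1\le s<N$, and let $h:\mathbb F_2^N\to\mathbb F_2$ have relative Hamming distance $\delta$ from the polynomials of degree at most $s$. Then a uniformly random affine subspace $A$ of dimension $s+1$ satisfies
$$\Pr\Big[\sum_{x\in A}h(x)=1\Big]\ge\min(2^s\delta,\epsilon_1).$$

*Proof of Proposition 8.* Put
$$g=4/\theta^2,\qquad\rho=\lceil\log_2(g/\epsilon_1)\rceil,\qquad N=2(g+1)\log_2d .$$
Then $g\le2^{\rho-1}$. If $\theta_0$ is small enough, also $N\ge\rho+2$.

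Let $B$ be the graph of Fact A with $m=g+1$. Identify the set of pairs (left vertex, right vertex) with $\mathbb F_2^N$. Multiplication in $\mathbb F_d$ is $\mathbb F_2$-bilinear. So the edge set $E\subseteq\mathbb F_2^N$ of $B$ is the common zero set of polynomials of degree at most 2.

**Step 1: a small cover.** Let $R$ be the space of polynomial functions $\mathbb F_2^N\to\mathbb F_2$ of degree at most $\rho$, and let $\Gamma$ be its dual space. For $U\subseteq\mathbb F_2^N$, let $[U]\in\Gamma$ be the functional $P\mapsto\sum_{x\in U}P(x)$, and write $[x]=[\{x\}]$. Every $y\in\Gamma$ has this form. Let $\mathrm{wt}(y)$ be the least $|U|$ with $[U]=y$.

On $V(B)\times\Gamma$, join $(b,y)$ to $(b',y+[x])$ for each edge $x=(b,b')$ of $B$. Let $G$ be a connected component of this graph. It is $d$-regular, and for a suitable absolute $K$,
$$\log_2|V(G)|\le1+N/2+(N+1)^\rho\le(\theta^{-1}\log_2d)^{K\log_2(1/\theta)}.$$
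In particular, $|V(G)|\le k$.

**Step 2: distinct sheets are far apart.** We claim that if $(b,y)$ and $(b,y')$ are distinct vertices of $G$, then $z=y+y'$ has $\mathrm{wt}(z)\ge g$.

First note an isolation property. For every nonempty set of fewer than $2^{s+1}$ binary vectors, some polynomial of degree at most $s$ equals 1 at exactly one member. To find it, repeatedly choose a coordinate that is nonconstant on the current set and keep the smaller part.

A path in $G$ between the two vertices projects to a closed walk in $B$. So $z=[Y]$ for an edge set $Y\subseteq E$ in which all degrees are even. Suppose that also $z=[U]$ with $|U|<g$. Since $z\ne0$, the set $U$ is nonempty.

- Let $H$ be one of the quadratics defining $E$. Since $Y\subseteq E$, we have $z(HP)=0$ whenever $\deg P\le\rho-2$. By the isolation property, $\{x\in U:H(x)=1\}$ is empty. Hence $U\subseteq E$.
- Since $Y$ has even degrees, $z(P)=0$ for every $P\in R$ that depends only on the left vertex. By the isolation property, the set of left vertices of odd degree in $U$ is empty. The same holds on the right.

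So $U$ is a nonempty subgraph of $B$ with all degrees even. It contains a cycle with fewer than $g$ edges, contradicting the girth of $B$. This proves the claim.

**Step 3: the embedding.** Let $A$ be a uniformly random affine subspace of codimension $\rho$, so that $\mathbf 1_A\in R$. Define
$$\lambda(y)=2^\rho\Pr[y(\mathbf 1_A)=1].$$
This function is subadditive, and $\lambda([x])=1$. For $x\ne x'$,
$$\lambda([x]+[x'])=2(1-\pi),\qquad\text{where }\pi=\Pr[x'\in A\mid x\in A]\le2^{-\rho}\le\theta/4 .$$

By Reed–Muller duality, $[U]=0$ exactly when $\mathbf 1_U$ has degree at most $N-\rho-1$. So $\mathrm{wt}([U])$ is the Hamming distance from $\mathbf 1_U$ to those polynomials. Fact B now gives
$$\lambda(y)\ge\min(\mathrm{wt}(y)/2,\ \epsilon_12^\rho).$$
In particular, each $z$ from Step 2 has $\lambda(z)\ge g/2=2/\theta^2$.

Put $\eta=\theta/4$. Let $P\in R$ be the sum of a Poisson$(\eta2^\rho)$ number of independent copies of $\mathbf 1_A$. The random variables $\chi_y=(-1)^{y(P)}$ lie in a finite-dimensional $L_2$ space and satisfy
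$$\chi_y\chi_{y'}=\chi_{y+y'},\qquad\mathbb E\chi_y=e^{-2\eta\lambda(y)} .$$
Let $Z=2(1-e^{-2\eta})\ge2\eta$, and set $\psi_{(b,y)}=\chi_y/\sqrt Z$. These vectors have norm at most $\sqrt{2/\theta}$.

An edge of $G$ is specified by its base edge $x$ and the label $y$ of its left endpoint. Its difference vector is $\chi_y(\chi_{[x]}-1)/\sqrt Z$, which has norm 1. Consider two distinct edges $(x,y)$ and $(x',y')$.

*If $x\ne x'$,* the absolute value of their inner product is at most
$$\frac{\mathbb E(1-\chi_{[x]})(1-\chi_{[x']})}{Z}=\frac{1-2e^{-2\eta}+e^{-4\eta(1-\pi)}}{Z}\le\frac{4\eta^2+4\eta\pi}{2\eta}\le\theta .$$

*If $x=x'$,* put $z=y+y'$. Step 2 applies to $z$, and $|\lambda(z+[x])-\lambda(z)|\le1$. So the absolute value of the inner product is
$$\frac2Z\left|e^{-2\eta\lambda(z)}-e^{-2\eta\lambda(z+[x])}\right|\le e^{-2\eta(\lambda(z)-1)}\le e^{1-1/\theta}\le\theta .$$

Finally, place $\lfloor k/|V(G)|\rfloor$ copies of this configuration in mutually orthogonal subspaces, and pad with zero vectors to reach $k$ points. The copies contain at least $k/2$ vertices, and hence at least $kd/4$ edges. ∎

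## 6. The query lower bounds: proof of Theorem 4

Call the pairs supplied by Proposition 8 *special*.

### Part (a)

Fix a power of two $\theta\le\min(\theta_0,\phi^2/2)$. Take the largest $d$ allowed by Proposition 8, so that
$$\log_2d=\big\lfloor\theta(\log_2k)^{1/(K\log_2(1/\theta))}\big\rfloor .$$
Let $q_u$ have density $1+\sqrt{\theta/2}\;\psi_u\cdot x$ with respect to the uniform measure on the unit sphere.

By rotation invariance, the $L_1$ norm of the function $x\mapsto w\cdot x$ is proportional to $|w|$. So for each query $T$ there is a vector $z_T$ with $|z_T|\le1$ such that, for every special pair $e=(u,u')$,
$$\frac{\langle T,q_{u'}-q_u\rangle}{\|q_{u'}-q_u\|}=z_T\cdot v_e .$$
Suppose this has absolute value at least $\phi$ for $s$ special pairs. With suitable signs,
$$s\phi\le\Big|\sum\pm v_e\Big|\le\sqrt{s+s^2\theta},$$
so $s\le2/\phi^2$. Thus $|\mathcal T|\ge\phi^2kd/8$. For large $k$, this proves (a) with any positive $c_\phi<1/(K\log_2(1/\theta))$. ∎

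### Part (b)

We use moment matching along a hidden direction, as in [17], and the pairwise correlation argument of [18]. Throughout, $r$ is sufficiently large.

**The hypotheses.** Put
$$\Delta=200r^2,\qquad\Lambda=r\Delta,\qquad d=2^{r^7},\qquad\tau=2^{-r}.$$
Let $\theta$ be the largest power of two that is at most $1/(16\Lambda^2)$. Proposition 8 then requires only that $\log k\ge\exp(O(\log^2r))$. This holds if $c$ is small enough.

The hypotheses are $q_u=\mathcal N(\theta\psi_u,I)$. For a special pair $e=(u,u')$, put
$$m_e=\theta\psi_u,\qquad G_e(s)=\mathcal N(m_e+sv_e,I).$$
Then $|m_e|\le\sqrt{2\theta}$, $q_u=G_e(0)$ and $q_{u'}=G_e(\theta)$. Moreover,
$$\|q_u-q_{u'}\|=2\Pr\big[|\mathcal N(0,1)|\le\theta/2\big]\ge\theta/2 .$$

**Matching moments.** Let $L_j$, for $-r\le j\le r$, be the Lagrange basis polynomials for the nodes $j\Delta$. Put $\xi=\theta/\Delta\le1/2$. For $j\ne0$,
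$$|L_j(\theta)|=\frac{\xi\prod_{i=1}^r(i^2-\xi^2)}{|\xi-j|\,(r+j)!\,(r-j)!}\le2\xi .$$
Writing $\delta_s$ for the point mass at $s$, define
$$\omega=\sum_{j\ne0}L_j(\theta)(\delta_{j\Delta}-\delta_0),\qquad\nu=\delta_\theta-\delta_0-\omega .$$
The positive and negative parts $\omega_\pm$ have a common mass $\kappa\le4r\xi=\theta/(50r)$. The measure $\nu$ is supported in $[-\Lambda,\Lambda]$ and has $\|\nu\|\le3$. By the interpolation formula, $\nu$ annihilates every polynomial of degree at most $2r$.

Define the data distributions
$$p_e=\frac{q_u+\int G_e\,d\omega_+}{1+\kappa},\qquad p'_e=\frac{q_{u'}+\int G_e\,d\omega_-}{1+\kappa}.$$
They are within $2\kappa$ of $q_u$ and $q_{u'}$ respectively, so each has $\mathrm{OPT}\le2\kappa$. Since $r^{-7}\le\theta/8$,
$$\|p_e-p'_e\|\ge\theta/2-4\kappa>2(2r\kappa+r^{-7}).$$
Hence no output of an $(r,r^{-7})$-selector is acceptable for both $p_e$ and $p'_e$.

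**Correlations.** Let $\gamma=\mathcal N(0,I)$. Let $h_e$ be the density, with respect to $\gamma$, of
$$p'_e-p_e=(1+\kappa)^{-1}\int G_e\,d\nu .$$
The $\gamma$-densities of $\mathcal N(a,I)$ and $\mathcal N(b,I)$ have inner product $e^{a\cdot b}$ in $L_2(\gamma)$. Therefore
$$\mathbb E_\gamma h_eh_f=(1+\kappa)^{-2}\iint e^{X(s,s')}\,d\nu(s)\,d\nu(s'),\qquad X(s,s')=(m_e+sv_e)\cdot(m_f+s'v_f).$$

For $e=f$, this is at most $9e^{(\Lambda+1)^2}$.

For $e\ne f$, we have $|X|\le2\theta+2\Lambda\sqrt{2\theta}+\Lambda^2\theta<1$. Since $X$ is affine in $s$, the Taylor polynomial $\sum_{i\le2r}X^i/i!$ integrates to zero. Bounding the remainder gives
$$|\mathbb E_\gamma h_eh_f|\le\frac{25}{(2r+1)!}\le\frac{\tau^2}2 .$$

**Counting.** Say that a query $T$ *detects* $e$ if $|\langle T,p'_e-p_e\rangle|>\tau$. If $T$ detects $M$ special pairs, then with suitable signs,
$$M^2\tau^2\le\mathbb E_\gamma\Big(\sum\pm h_e\Big)^2\le9Me^{(\Lambda+1)^2}+M^2\tau^2/2 .$$
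Since $\Lambda^2=O(r^6)$ and $d=2^{r^7}$, it follows that
$$M\le18\cdot4^re^{(\Lambda+1)^2}\le2^{-r}d/100 .$$
So any $2^rk$ queries together detect at most $kd/100$ special pairs. This is at most a $1/25$ fraction of them.

Now choose a special pair $e$ uniformly, and choose $p$ uniformly from $\{p_e,p'_e\}$. Answer each query $T$ by $\langle T,p_e\rangle$ when that is a legal answer, and by $\langle T,p\rangle$ otherwise.

Fix the algorithm's random choices. With probability at least $24/25$, none of its queries detects $e$. In that case the answers are the same for both choices of $p$, so the output is wrong for at least one of them. The average failure probability is therefore at least $12/25>1/3$. This proves (b). ∎
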